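# A Space-Optimal Index and Deterministic Linear-Time Algorithms for Cartesian Tree Matching

Claude

*Autonomous unpublished manuscript*

## Abstract

We give an index for Cartesian tree matching that occupies $2n+o(n)$ bits, counts the occurrences of a length-$m$ pattern in $O(m)$ worst-case time, and is built in deterministic $O(n)$ time. The space is optimal up to the lower-order term; the best previous bound was $3n+o(n)$ bits. We also improve each of the three results of Park, Amir, Landau and Park. We build the Cartesian suffix tree in deterministic linear time, match multiple patterns in deterministic linear time, and match a single pattern in linear time with $O(m^\varepsilon)$ working space.

## 1. Introduction

The Cartesian tree of a string has the leftmost minimum as its root. Its subtrees are the Cartesian trees of the parts to the left and right of that minimum. Write $X\approx Y$ if the trees of $X$ and $Y$ have the same shape. A pattern $P[1..m]$ *occurs* at position $i$ of a text $T[1..n]$ if $P\approx T[i..i+m-1]$.

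We use a word RAM with logarithmic word size. Characters are accessed only through constant-time comparisons. Logarithms are binary, and $\mathit{occ}$ is the number of reported occurrences.

### Previous results

Park, Amir, Landau and Park [1] introduced the problem and gave:

- single-pattern matching in $O(n+m)$ time and $O(m)$ words;
- matching of $k$ patterns of total length $m$ in $O((n+m)\log k)$ deterministic or $O(n+m)$ randomized time;
- a construction of the Cartesian suffix tree in $O(n\log n)$ deterministic or $O(n)$ randomized time, with search time $O(m\log n)$ or randomized $O(m)$, respectively.

Song et al. [2] made the matching algorithms faster in practice. For an alphabet of size $\sigma$, the position heap of Nishimoto et al. [3] is built in $O(n\log\sigma)$ time and answers queries in $O(m(\sigma+\log m)+\mathit{occ})$ time.

Kim and Cho [4] gave an index of $3n+o(n)$ bits with $O(m)$ counting time, which they build from the Cartesian suffix tree. Osterkamp and Köppl [5] build it in $O(n\log\sigma\log n/\log\log n)$ time within $O(n\log\sigma)$ bits.

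To our knowledge these are the best published bounds. The 2026 papers [6, 7] still quote the $O((n+m)\log k)$ bound, and [6] uses the $3n+o(n)$-bit index.

### New results

All our algorithms are deterministic and all bounds are worst-case.

**Theorem 1 (main result).** From $T[1..n]$ one can build, in $O(n)$ time, an index of
$$2n+O\!\left(\frac{n\log\log n}{\log n}\right)$$
bits that counts the occurrences of any length-$m$ pattern in $O(m)$ time, without access to $T$. For any $1\le s\le n$, a further $O((n/s)\log n)$ bits allow the occurrences to be listed in $O(m+s\cdot\mathit{occ})$ time.

The constant 2 is optimal. The query $P=T$ distinguishes $T$ from every length-$n$ text with a different Cartesian tree, and every binary tree is a Cartesian tree. So any such index needs $\log\left(\frac1{n+1}\binom{2n}{n}\right)-O(1)=2n-O(\log n)$ bits on some text. With $s=\lceil\log n\log\log n\rceil$, our index including the listing structure still takes $2n+o(n)$ bits.

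**Theorem 2.** The Cartesian suffix tree can be built in $O(n)$ time and $O(n)$ words. It then lists the occurrences of a pattern in $O(m+\mathit{occ})$ time.

**Theorem 3.** Given any number of patterns of total length $m$, all their occurrences can be listed in $O(n+m+\mathit{occ})$ time and $O(m)$ words. The positions at which at least one pattern occurs can be listed in $O(n+m)$ time.

**Theorem 4.** Fix $\varepsilon>0$. Given read-only random access to $T$ and $P$, all occurrences of $P$ can be listed in $O(n+m)$ time using $O(m^\varepsilon)$ words of working space.

The index of Kim and Cho stores two bit sequences, $L$ and $F$. The main new fact (Lemma 8) is that $F$ is obtained from $L$ by sorting only $O(n/\log n)$ disjoint intervals, so $F$ need not be stored. The linear construction time comes from viewing the suffixes as upward paths in a tree with $n+1$ nodes. The construction uses $O(n)$ words of working space, so it does not improve the working-space bound of [5].

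## 2. Preliminaries

Break ties between equal characters in favour of the earlier position. This changes no Cartesian tree of any substring, so we assume that the characters of each string are distinct.

For a string $S$, let $\Phi(S)$ be the ordered forest on its positions in which the parent of $i$ is the nearest position to the left holding a smaller value. Its preorder is the order of positions. The *parent-distance* string $PD(S)$ records the distance from each position to its parent, with 0 for roots. By [1, Theorem 1], $X\approx Y$ if and only if $PD(X)=PD(Y)$, that is, $\Phi(X)=\Phi(Y)$. Also,
$$PD(S[i..j])[u]=\begin{cases}PD(S)[i+u-1]&\text{if this value is less than }u,\\0&\text{otherwise.}\end{cases}\tag{1}$$
In particular, corresponding substrings of matching strings match.

The usual linear-time stack algorithm reads $S[j]$, pops all larger entries, and pushes $j$. The stack then holds the suffix minima of $S[1..j]$. Let $c_j$ be the number of pops at step $j$. The sequence $(c_j)$ is the *signature* of $S$ [1, 8], and $\sum_j c_j<|S|$. Define
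$$E(S)=0^{c_1}1\,0^{c_2}1\cdots0^{c_{|S|}}1 .$$
Let $W(S)$ be $E(S)$ padded with zeros to length $2|S|$. This is the balanced-parenthesis word of $\Phi(S)$, with 1 opening and 0 closing. Hence $X\approx Y$ if and only if $E(X)=E(Y)$.

A *block* is the parenthesis word of a single tree. No block is a proper prefix of another.

For a position $i$ of the text, let $\deg(i)$ be its number of children in $\Phi(T)$, and let $\beta(i)$ be the block of its subtree. Let $\mathrm{nxt}(i)$ be the next position with a smaller value, or $n+1$ if there is none. The subtree of $i$ is the interval $[i,\mathrm{nxt}(i))$.

Put $W_i=W(T[i..n])$, with $W_{n+1}$ empty. The definitions give three facts.

- **(A)** $W_i=\beta(i)\,W_{\mathrm{nxt}(i)}$.
- **(B)** If $W_{i+1}=B_1\cdots B_r$ is the factorization into blocks and $d=\deg(i)$, then $d\le r$ and $W_i=1B_1\cdots B_d\,0\,B_{d+1}\cdots B_r$.
- **(C)** $P$ occurs at $i$ if and only if $E(P)$ is a prefix of $W_i$.

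We order words lexicographically, with $0<1$ and proper prefixes first. The words $W_i$ have different lengths and so are distinct.

We use two standard tools.

- Range-minimum and level-ancestor queries take $O(1)$ time after deterministic linear preprocessing [9].
- A bit string of length $N$ with $k$ ones can be stored in $\log\binom Nk+O(N\log\log N/\log N)$ bits, with $O(1)$-time access, rank and select for both bit values [10, Lemma 4.1]. This structure consists of block codes, counters and lookup tables, and is built in deterministic $O(N)$ time.

Here $\mathrm{rank}_c(B,x)$ counts the bits equal to $c$ in $B[1..x]$, and $\mathrm{select}_c(B,t)$ is the position of the $t$-th such bit.

## 3. Suffix sorting and the Cartesian suffix tree

The next lemma is essentially known [11, 12]. We include a proof by the method of [13].

**Lemma 5.** Consider a rooted tree whose $N$ non-root nodes have labels in $[1..N]$. Let $\lambda(v)$ be the string of labels from $v$ up to the root. In $O(N)$ time we can sort these strings and prepare for $O(1)$-time longest-common-prefix (lcp) queries between them.

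*Proof.* Constant $N$ is trivial. Otherwise choose a residue of the depth modulo 3 shared by at least $N/3$ non-root nodes. Call all other non-root nodes, and the root, *sampled*.

Relabel each sampled non-root node $v$ by the rank of the first three symbols of $\lambda(v)$, padded with zeros. The ranks are found by radix sort. Attach $v$ to its third ancestor, where ancestors beyond the root are taken to be the root. Recurse on this tree, which has at most $2N/3$ non-root nodes.

The recursion sorts the sampled nodes. It also gives the lcp of two sampled nodes in $O(1)$ time: skip their common triples by level-ancestor queries, then compare at most three labels.

For any two nodes, some $t\in\{0,1,2\}$ makes both $t$-th ancestors sampled, since each node rules out at most one $t$. So we can compute the lcp of any two nodes, and compare them, in $O(1)$ time.

The parent of a non-sampled node is sampled. Radix sort the non-sampled nodes by their label and the rank of their parent, and merge them with the sampled nodes. Finally, compute the lcps of neighbours in the sorted list and build a range-minimum structure on them, so that later queries do not recurse. The time satisfies $t(N)\le t(2N/3)+O(N)$. ∎

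**Lemma 6.** In $O(n)$ time we can sort $W_1,\dots,W_{n+1}$ and prepare to answer the following in $O(1)$ time, for any $i\ne j$:

1. the number of leading blocks shared by $W_i$ and $W_j$;
2. the number of ones in their longest common prefix.

*Proof.* Apply Lemma 5 to a path, to obtain the order and the lcps of the ordinary suffixes of the binary word $W_1$. The suffix starting at the $i$-th 1 begins with $\beta(i)$. Since blocks are prefix-free, the order of these suffixes sorts the blocks. Two neighbours $i,j$ have equal blocks exactly when their lcp is at least $|\beta(i)|$. Thus we obtain the rank of each $\beta(i)$ among the distinct blocks.

Form the tree with root $n+1$ in which $i$ has parent $\mathrm{nxt}(i)$ and is labelled by the rank of $\beta(i)$. By (A), $\lambda(i)$ lists the ranks of the blocks of $W_i$. By prefix-freeness, the strings $\lambda(i)$ are ordered as the words $W_i$ are. Lemma 5 now gives the order and query 1.

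For query 2, suppose $q$ blocks are shared, and let $i',j'$ be the $q$-th ancestors of $i,j$. The shared blocks contain $i'-i$ ones. If $i'$ or $j'$ equals $n+1$, this is the answer. Otherwise $\beta(i')$ and $\beta(j')$ differ at a position inside both. One lcp query on $W_1$ finds that position, and prefix sums count the remaining ones. ∎

**Proof of Theorem 2.** The Cartesian suffix tree is the compacted trie of the strings $PD(T[i..n])\cdot(-1)$ for $1\le i\le n+1$.

Fix a prefix $PD(X)$ of one of these strings. Suppose the stack of $X$ has $h$ entries, at distances $\delta_0<\dots<\delta_{h-1}$ from position $|X|+1$. For a suffix $i$ with this prefix, the next symbol corresponds to the continuation of $W_i$ after $E(X)$ as follows.

| Next symbol | Continuation of $W_i$ |
|---|---|
| $\delta_c$, for $0\le c<h$ | $0^c1\cdots$ |
| $0$ | $0^h1\cdots$ |
| $-1$ | $0^h$, then the word ends |

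So the order of the words $W_i$ is the leaf order of the trie, when children are ordered $-1,0,\delta_{h-1},\dots,\delta_0$. Moreover, the lcp of two strings in the trie is the answer to query 2.

The standard stack procedure builds a compacted trie in linear time from its leaf order and the lcps of neighbours. Edge labels are stored as references to suffixes, and (1) gives any of their symbols in $O(1)$ time.

To search for $P$, compute $PD(P)$ and its signature $(c_j)$, and descend from the root. At a node of string depth $\ell$, the table shows that the required child, if present, is among the last $c_{\ell+1}+1$ children. Inspecting only those costs $O(\sum_j(c_j+1))=O(m)$ in total. The leaves below the point reached are the occurrences. ∎

## 4. The index

Sections 4.1 and 4.3 reformulate the layout and backward search of Kim and Cho [4], with proofs. Section 4.2 contains the new space saving.

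### 4.1 Two lists

Consider all *pairs* $(i,d)$ with $1\le i\le n$ and $0\le d\le\deg(i)$. There are $N=n+\sum_i\deg(i)<2n$ of them. The *bit* of $(i,d)$ is 1 if $d<\deg(i)$ and 0 otherwise.

- Let $\mathcal L$ list the pairs sorted by $(d,W_{i+1})$, and let $L$ be its string of bits.
- Let $\mathcal F$ list the pairs sorted by $(d,W_i)$, and let $F$ be its string of bits.

If $v_1,v_2,\dots$ are the children of $i$, the *key* of $(i,d)$ is
$$K(i,d)=\beta(v_1)\cdots\beta(v_d).$$
A key determines $d$, which is its number of blocks. A *class* is the set of all pairs with a given key.

**Lemma 7.**

1. Each class occupies an interval, and it is the same interval in $\mathcal L$ and in $\mathcal F$.
2. Within a class, the zeros of $F$ precede the ones.
3. The $t$-th zero of $L$ and the $t$-th zero of $F$ belong to the same pair.

*Proof.* By (B), $W_{i+1}$ begins with $K(i,d)$, and $W_i$ begins with $1K(i,d)b$, where $b$ is the bit of $(i,d)$. For fixed $d$ the keys are prefix-free. Hence both lists are sorted by $(d,K(i,d))$, and $\mathcal F$ is next sorted by $b$. This proves parts 1 and 2.

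A pair with key $K$ and bit 0 has $W_{i+1}=KZ$ and $W_i=1K0Z$ for some $Z$. Within a class, both lists therefore order these pairs by $Z$. Together with part 1, this proves part 3. ∎

### 4.2 Few classes are mixed

Call a class, or its key, *mixed* if it contains pairs with both bits. By Lemma 7, $F$ is obtained from $L$ by sorting the interval of each mixed class.

**Lemma 8.** For $n\ge2$, there are at most $4n/\log n+4\sqrt n$ mixed classes.

*Proof.* Arrange the pairs in a binary forest. For $d\ge1$, give $(i,d)$ the left child $(i,d-1)$ and the right child $(v_d,\deg(v_d))$, where $v_d$ is the $d$-th child of $i$. This forest has three properties.

(a) A pair has bit 1 exactly when it is a left child. A pair with bit 0 is a right child or a root.

(b) The key of a pair determines the keys of its children. Indeed,
$$K(i,d)=K(i,d-1)\;1\,K(v_d,\deg(v_d))\,0,$$
and the last block of a key is uniquely determined.

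(c) Let the *span* of $(i,d)$ consist of $i$ and the subtrees of $v_1,\dots,v_d$ in $\Phi(T)$. It has $1+|K(i,d)|/2$ positions. The spans of two siblings partition the span of their parent, and the spans of the roots partition $[1..n]$.

Let $\tau=\lceil(\log n)/4\rceil$. Call a pair and its key *heavy* if the span has at least $\tau$ positions. Every other key is a binary word of length less than $2\tau$, so there are fewer than $4^\tau\le4\sqrt n$ of them.

The parent of a heavy pair is heavy. Let $r$ be the number of heavy roots and $b$ the number of pairs with two heavy children. The forest of heavy pairs has exactly $r+b$ leaves. Their spans are disjoint by (c), so
$$r+b\le n/\tau .$$

Now form a directed multigraph whose vertices are the *distinct* heavy keys. From each vertex draw a left arc to the key of its left child if that key is heavy, and likewise a right arc. This is well defined by (b). Also add one external arc into the key of each heavy root. Let $V$ be the number of vertices and $A$ the number of arcs.

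Every vertex has an incoming arc. By (a), a mixed vertex has at least two: a left arc, and a right or external arc. So at most $A-V$ vertices are mixed.

At most $b$ vertices have two outgoing arcs, and the others have at most one. Hence $A\le V+b+r$. The number of heavy mixed keys is therefore at most $b+r\le n/\tau\le4n/\log n$. ∎

**Lemma 9.** In $O(n)$ time we can build a structure of $2n+O(n\log\log n/\log n)$ bits that supports access, rank and select on $L$, and select on $F$, in $O(1)$ time.

*Proof.* Store $L$, together with two bit strings of length $N$ marking the first and last indices of the mixed classes, using [10]. By Lemma 8, each marker string has $k=O(n/\log n)$ ones, so $\log\binom Nk=O(n\log\log n/\log n)$. This gives the space bound.

To compute $\mathrm{select}_c(F,t)$, first find $x=\mathrm{select}_c(L,t)$. Use rank and select on the markers to find the mixed interval $(a,b]$ containing $x$. If there is none, take $(a,b]=(x-1,x]$.

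By Lemma 7, $L$ and $F$ have equal ranks at $a$ and at $b$. So the answer lies in $(a,b]$, where $F$ is sorted. Therefore
$$\mathrm{select}_0(F,t)=a+t-\mathrm{rank}_0(L,a),\qquad \mathrm{select}_1(F,t)=b+t-\mathrm{rank}_1(L,b).$$

For the construction, Lemma 6 gives the part of $\mathcal L$ with $d=0$. The part for $d+1$ is obtained by filtering the part for $d$, in total time $O(N)$. Neighbours $(i,d)$ and $(j,d)$ are in the same class exactly when $W_{i+1}$ and $W_{j+1}$ share at least $d$ leading blocks. This is query 1 of Lemma 6, so one scan finds the mixed classes. ∎

### 4.3 Queries: proof of Theorem 1

The first $n$ entries of $\mathcal F$ are the pairs $(i,0)$ in the order of the words $W_i$. Call the index of $(i,0)$ in $\mathcal F$ the *row* of $i$. By (C), the rows of the occurrences of a pattern form an interval.

The index consists of the structure of Lemma 9, the number $n$, and the row $\rho$ of position 1. Define
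$$\varphi(x)=\begin{cases}x+1&x<\rho,\\x&x\ge\rho,\end{cases}\qquad \mathrm{down}(x)=n+\mathrm{rank}_1(L,x),\qquad \mathrm{up}(x)=\mathrm{select}_1(F,x-n).$$

The list $\mathcal L$ starts with $(n,0)$. Next come the pairs $(i-1,0)$ for $i>1$, in the order of the rows of $i$. So if the rows $(a,b]$ hold a set $I$ of positions, the interval $(\varphi(a),\varphi(b)]$ of $\mathcal L$ holds the pairs $(i-1,0)$ with $i\in I\setminus\{1\}$.

In either list, $(i,d)\mapsto(i,d+1)$ is an order-preserving bijection from the pairs with bit 1 to the pairs after index $n$. This has two consequences.

- Applying down to both ends of an interval $(a,b]$ of $\mathcal L$ discards its pairs with bit 0 and increments $d$ in the others.
- The map up takes the index of $(i,d+1)$ in $\mathcal F$ to the index of $(i,d)$.

**Counting.** Compute $\Phi(P)$ in $O(m)$ time and process $P$ from right to left. The single character $P[m]$ has the row interval $(0,n]$.

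Suppose we know the row interval of $Q=P[j+1..m]$ and want that of $Q'=P[j..m]$. Let $r$ be the number of trees in $\Phi(Q)$, and let $d\le r$ be the number of children of $j$ in $\Phi(P)$. Write
$$E(Q)=B_1\cdots B_{r-1}B',$$
where the $B_t$ are blocks and $B'$ is a nonempty proper prefix of a block.

Apply $\varphi$ once and then down $d$ times to both ends of the interval. The result is the interval $J=(a,b]$ of $\mathcal L$ holding exactly the pairs $(i,d)$ such that $\deg(i)\ge d$ and $Q$ occurs at $i+1$.

*Case $d<r$.* Here $E(Q')=1B_1\cdots B_d\,0\,B_{d+1}\cdots B_{r-1}B'$. By (B), (C) and the unique parsing into blocks, $Q'$ occurs at $i$ exactly when $\deg(i)=d$ and $Q$ occurs at $i+1$. So the occurrences correspond to the zeros of $L$ in $J$, and two rank queries count them. If there are any, Lemma 7(3) shows that the first of these pairs in $\mathcal F$ has index
$$x=\mathrm{select}_0(F,\mathrm{rank}_0(L,a)+1).$$

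*Case $d=r$.* Here $E(Q')=1E(Q)$. If $\deg(i)<d$, then $Q'$ does not occur at $i$: after the initial 1 and $\deg(i)$ blocks, $W_i$ has a 0 while $E(Q')$ has a 1.

Now let $\deg(i)\ge d$. The word $E(Q)$ ends before completing its $d$-th block, so by (B) and (C) the following are equivalent:

- $Q'$ occurs at $i$;
- $E(Q)$ is a prefix of $K(i,d)$;
- $Q$ occurs at $i+1$.

Thus the occurrences correspond to all $b-a$ pairs in $J$, and $J$ is a union of classes. By Lemma 7(1), the same pairs fill $(a,b]$ in $\mathcal F$. The first has index $x=a+1$.

In either case, stop and return 0 if the count is zero. Otherwise apply up $d$ times to $x$. This gives the first row of an occurrence of $Q'$, which together with the count gives the new interval.

The step costs $O(d+1)$. The degrees in $\Phi(P)$ sum to less than $m$, so counting takes $O(m)$ time.

**Listing.** Given the row $x$ of a position $i>1$, we find the row of $i-1$ as follows.

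1. Set $y=\varphi(x)$.
2. While $L[y]=1$, replace $y$ by $\mathrm{down}(y)$. This takes $d=\deg(i-1)$ steps and reaches the pair $(i-1,d)$.
3. By Lemma 7(3), that pair has index $\mathrm{select}_0(F,\mathrm{rank}_0(L,y))$ in $\mathcal F$. Apply up $d$ times to this index.

The cost is $O(1+\deg(i-1))$.

Let $D(i)=\sum_{j<i}(1+\deg(j))<2n$. For each value taken by $\lfloor D(i)/s\rfloor$, sample the least position with that value. There are $O(n/s)$ samples, and position 1 is one of them. Mark their rows in a bit string stored by [10], and store their positions in row order. This takes $O((n/s)\log n)$ bits beyond the lower-order term already counted.

From the row of an occurrence $i$, step backwards until reaching a sampled position $i'$. Then $i$ is $i'$ plus the number of steps. The time is $O(1+D(i)-D(i'))=O(s)$. ∎

## 5. Multiple patterns

**Proof of Theorem 3.** As in [1], we use an Aho–Corasick automaton [14], but we build it on the signatures of the patterns.

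Each trie node stores its children in an array indexed directly by the pop count. When a new edge with label $c$ does not fit, reallocate the array with length $c+1$, at cost $O(c+1)$. The sum of $c+1$ over all signature entries of all patterns is less than $2m$. So the trie takes $O(m)$ time and space, and a child lookup takes $O(1)$ time.

A node $u$ represents an $\approx$-class of strings. Store the size $h(u)$ of their stack. An edge with label $c$ changes this size by $1-c$. Let $\mathrm{fail}(u)$ represent the longest proper suffix of such a string that matches a pattern prefix. This is well defined by (1). The failure chain from $u$ lists all suffixes that match pattern prefixes, longest first.

If $Y$ is a suffix of $X$, the stack of $Y$ consists of the top entries of the stack of $X$. So if appending a character $a$ to $X$ pops $c$ entries, and $u$ represents $Y$, then appending $a$ to $Y$ pops $\min(c,h(u))$ entries.

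Define $\mathrm{next}(u,c)$ as follows. Follow zero or more failure links from $u$ to the first node $w$ having a child labelled $\min(c,h(w))$, and return that child. The root always qualifies. By the previous paragraph, the result represents the longest suffix of $Ya$ that matches a pattern prefix.

Compute the failure links in breadth-first order. The child of the root fails to the root. If $v$ is the child with label $c$ of a non-root node $u$, then $\mathrm{fail}(v)=\mathrm{next}(\mathrm{fail}(u),c)$. Along one pattern, the depth of the failure target rises by at most one per character and falls with each link followed. The total time is therefore $O(m)$.

To scan the text, keep the stack of the last $m$ characters in a deque. For each new character, compute its pop count $c$ and replace the current state $u$ by $\mathrm{next}(u,c)$. The same depth argument bounds the time by $O(n)$. Links to the nearest pattern-ending node on each failure chain report the occurrences in $O(1)$ time each.

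To list only the positions at which some pattern occurs, first discard duplicate signatures and every signature that has another as a proper prefix. This preserves the set of starting positions. At most one remaining pattern occurs at each position, so $\mathit{occ}\le n$. ∎

## 6. A single pattern in small space

Constants in this section may depend on $\varepsilon$. We first generate parent distances with a variant of the compressed stack of Barba et al. [15].

**Lemma 10.** For a read-only string $S$ of length at most $2m$, the entries of $PD(S)$ can be generated from left to right in $O(m^\varepsilon)$ words, so that the first $j$ entries take $O(j)$ time for every $j$.

*Proof.* Let $k=\lceil2/\varepsilon\rceil$ and $s=\lceil(2m)^{1/k}\rceil$; these are computed once. For $0\le t\le k$, a *cell of level $t$* is an interval $(as^t,(a+1)s^t]$ with $a$ an integer.

After reading $j$ characters, represent the stack by an ordered list of *records* $(C,b)$. The cells $C\subseteq[1..j]$ are disjoint and cover all stack entries, and $b$ is the last stack entry in $C$. The stack entries in $C$ are exactly the suffix minima of $S[\min C..b]$. So a right-to-left scan can *split* a record of level $t\ge1$ into at most $s$ records of level $t-1$, in $O(s^t)$ time.

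To process $S[j+1]$:

1. While the top record $(C,b)$ has $S[b]>S[j+1]$, delete it if it has level 0, and split it otherwise.
2. Output $j+1-b$ for the top record, or 0 if the list is empty.
3. Push $(\{j+1\},j+1)$. For each larger cell ending at $j+1$, in increasing order of level, merge the records inside it into one.

A record for a given cell is created once when the cell is completed. After that, it is created only when the record of its parent cell is split. By downward induction on the level, it is created at most $k+1$ times. The cells inside $[1..j]$ have total length at most $(k+1)j$, so all splits cost $O(k^2j)$. Deletions and merges are charged to creations.

The interval $[1..j]$ is a union of $O(ks)$ maximal cells. Each held one record when it was completed. Since only the top record is ever split, each now holds at most $s$ records per level. The space is $O(k^2s^2)=O(m^\varepsilon)$. ∎

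These streams can be restarted, but they do not provide random access. The next algorithm needs only restarts. Storing the periods of logarithmically many prefixes is an idea of Galil and Seiferas [16]. The connection between ordinary string periodicity and fragments whose minimum is at one end is also used in [7].

**Lemma 11.** Let $2\le|R|\le|S|\le2m$, and suppose $R[1]$ is the minimum of $R$. The occurrences of $R$ in $S$ can be listed in increasing order in $O(|S|)$ time and $O(m^\varepsilon)$ words.

*Proof.* Let $x$ be $PD(R)$ without its first symbol, and let $y_i$ be $PD(S[i..|S|])$ without its first symbol. We read these strings through a constant number of streams from Lemma 10.

We have $1\le x[u]\le u$ for all $u$. By (1), $y_i[t+u]=x[u]$ if and only if $y_{i+t}[u]=x[u]$. Hence
$$R\text{ occurs at }i+t\iff x\text{ is an ordinary substring of }y_i\text{ at offset }t,\tag{2}$$
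where offset 0 means a prefix.

For $2^j\le|x|$, call $j$ *periodic* if the smallest period $p_j$ of $x[1..2^j]$ is at most $2^{j-1}$. In that case, let $e_j$ be the length of the longest prefix of $x$ with period $p_j$. The word $x[1..p_j]$ is primitive, so it differs from all its nontrivial rotations. Assume for now that this table of $O(\log m)$ words is known.

**Search.** Start with $i=1$ and perform rounds until $i>|S|$. A round computes $q=\mathrm{lcp}(x,y_i)$ and reports $i$ if $q=|x|$. If $q=0$, it advances $i$ by 1. Otherwise let $j=\lfloor\log q\rfloor$.

If $j$ is not periodic, advance by $\lceil2^{j-1}\rceil$. An occurrence at a skipped offset would give $x[1..2^j]$ a period of at most $2^{j-1}$.

If $j$ is periodic, put $p=p_j$ and $e=e_j$. Compute the length $z\ge2^j\ge2p$ of the longest prefix of $y_i$ with period $p$. Two streams kept $p$ symbols apart do this in $O(z)$ time.

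Consider an occurrence of $x$ at an offset $t\le z-p$. Primitivity forces $p\mid t$. The periodic prefix of this occurrence overlaps $y_i[1..z]$ in at least $p$ symbols, so $t+e\le z$. If $e<|x|$, then $x[e+1]$ breaks the period, so $t+e=z$. The following rules therefore miss no occurrence.

- If $e=|x|$, report $i+t$ for all positive multiples $t$ of $p$ with $t+e\le z$. All of these are occurrences. Advance by $z-p+1$.
- If $e<|x|$ and $z-e$ is a positive multiple of $p$, advance by $z-e$. Call this round *short*.
- Otherwise advance by $z-p+1$.

**Time.** A round with $q=0$ costs $O(1)$. Any other round that is not short advances by at least $2^{j-1}$, and its cost is proportional to its advance. In a short round $q=e$, so the cost is $O(2^j)$ plus a term proportional to the advance.

After a short round with advance $t$, the new string $y_{i+t}$ begins with $x[1..e]$. So the next round has a value $j'\ge j$. The following symbol of $y_{i+t}$, if there is one, is $y_i[z+1]$ or 0. Either breaks the period, since $x$ contains no zero. Thus if $j'=j$, the next round has $z=e$ and is not short.

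It follows that $j$ strictly increases along consecutive short rounds. The round following such a run has a value of $j$ at least as large, and its advance pays for their geometric sum. The total advance is $O(|S|)$, so the search takes $O(|S|)$ time.

**The table.** The value $j=0$ is not periodic. Treat $j=1,2,\dots$ in order. If $j-1$ is periodic and $e_{j-1}\ge2^j$, copy its entry.

Otherwise search for $R[1..2^{j-1}+1]$ in $R[1..2^j+1]$, using the earlier entries with their values $e$ capped at $2^{j-1}$. By (2), this finds in $O(2^j)$ time the least positive offset $p$ of $x[1..2^{j-1}]$ in $x[1..2^j]$, if there is one. If $j$ is periodic, this offset exists and equals $p_j$ by primitivity.

Given $p$, compute in $O(e)$ time the length $e$ of the longest prefix of $x$ with period $p$. Then $j$ is periodic exactly when $e\ge2^j$, and in that case its entry is $(p,e)$. Such an entry is copied until the power of two exceeds $e$. So the costs form a geometric sum, apart from one final $O(|x|)$ term, and total $O(|x|)$. ∎

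**Proof of Theorem 4.** Assume $3\le m\le n$, since the other cases are trivial. Let $\mu$ be the position of the minimum of $P$. By the definition of the Cartesian tree, $P$ occurs at $i$ exactly when $P[1..\mu]$ occurs at $i$ and $P[\mu..m]$ occurs at $i+\mu-1$.

Lemma 11 applies to the second part. It also applies to the first part when both strings are read backwards, because reversing a string of distinct characters mirrors its Cartesian tree. Ties remain broken by the original positions. A part of length 1 occurs everywhere.

Process the candidate starting positions in batches of $g=\lfloor(m-1)/2\rfloor$. For each batch, first search for the longer part in the relevant fragment of $T$. Its string $x$ has length at least $g$. By (2), its occurrences in the batch are the ordinary occurrences of $x$ in a string of length less than $2|x|$. Such occurrences form one arithmetic progression, a standard consequence of the periodicity lemma [17]. Store the progression in $O(1)$ words.

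Then search for the other part, and output the resulting starting positions that belong to the progression. Each of the $O(n/m)$ batches takes $O(m)$ time and $O(m^\varepsilon)$ words. ∎
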